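\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hs}{\mathcal{H}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Zeta functions of covariant operators on spheres]
{Extremals for zeta functions of conformally and CR covariant
operators on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp inequalities for the spectral zeta functions of the
covariant operators on the round sphere and on the CR sphere, under
conformal changes that preserve the volume. At the critical order, the
standard structure is the unique minimizer of $\zeta(s)$ for all
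$s\geq2$, and for any given $s>1$ in high dimensions. At each
subcritical order, it is the unique maximizer for all large real $s$.
The proofs use no rearrangement.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Several sharp inequalities of conformal geometry are statements about
the bottom of a spectrum. Hersch \cite{He} showed that the round metric
on $\Sp^2$ minimizes the sum of the first three reciprocal eigenvalues
of the Laplacian at fixed area. The sharp Sobolev inequalities of Lieb
\cite{Li}, and of Frank and Lieb \cite{FL} in CR geometry, say that the
standard structure maximizes the first eigenvalue of a covariant
operator at fixed volume. This paper is about the corresponding
question for the zeta function, which involves all the eigenvalues.

We treat two geometries together. In the \emph{real case}, $\Sp$ is the
round sphere $\Sp^d$, $d\geq2$, and we set $Q=m=d$. In the \emph{CR
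case}, $\Sp$ is the sphere $\Sp^{2n+1}\subset\C^{n+1}$, $n\geq1$, and we
set
$$d=2n+1,\qquad Q=2n+2,\qquad m=n+1.$$
Integrals and norms refer to the uniform probability measure on $\Sp$.

For $0<\gamma\leq Q/2$, let $P_\gamma$ be the covariant operator of
order $2\gamma$; see Section \ref{sec-prelim}. At the critical order
$2\gamma=Q$ it is the Laplacian on $\Sp^2$ and the Paneitz operator on
$\Sp^4$. In the CR case, the critical operator is the one that Branson,
Fontana and Morpurgo \cite{BFM} introduced on CR pluriharmonic
functions.

Multiply the standard metric or contact form by $\rho^2$, where $\rho$
is smooth and positive. By covariance, the eigenvalues of the new
operator are those of the form $\langle u,P_\gamma u\rangle$ relative to
$\int Wu^2$, where $W=\rho^{2\gamma}$. The volume is unchanged if
\begin{equation}\label{volume}
\int W^r=1,\qquad r=\frac{Q}{2\gamma}.
\end{equation}
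By a \emph{weight} we mean a smooth positive function satisfying
\eqref{volume}. It is \emph{standard} if $W^r$ is the Jacobian of a
conformal, respectively CR, automorphism of $\Sp$. Let
$\lambda_1(W)\leq\lambda_2(W)\leq\dots$ be the positive eigenvalues,
repeated according to multiplicity, and put
$$\zeta_W(s)=\sum_{a\geq1}\lambda_a(W)^{-s},\qquad s>r.$$
The problem is to decide whether, for every weight,
\begin{align}
\zeta_W(s)&\geq\zeta_1(s)\qquad\text{if }2\gamma=Q,\label{crit}\\
\zeta_W(s)&\leq\zeta_1(s)\qquad\text{if }2\gamma<Q.\label{subcrit}
\end{align}

In the real case this problem goes back to Morpurgo. He proved in
\cite{Mo1} that the version of \eqref{crit} for the finite part at the
pole $s=1$ is the logarithmic Hardy--Littlewood--Sobolev inequality. In
\cite{Mo2} he obtained \eqref{subcrit} from rearrangement inequalities
for multilinear integrals, which apply when $s$ is an integer, and for
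path integrals of stable processes, which apply when $2\gamma\leq2$. On
the circle, the analogue of \eqref{crit} concerns Steklov eigenvalues
and is known \cite{HPS,JS}. We know of no proof of \eqref{crit} for all
weights, for any $s>1$, when $d\geq3$. Nor do we know of a proof of
\eqref{subcrit} for non-integer $s$ when $2\gamma>2$.

These rearrangement methods are not available on the CR sphere. There,
\cite{BFM} contains the analogue of Hersch's theorem for the first
$2n+2$ eigenvalues at the critical order. The theorem of \cite{FL}
gives the limit $s\to\infty$ of \eqref{subcrit} and, when $r<2$, the case
$s=2$. We have found no other case of \eqref{crit} or \eqref{subcrit} in
the CR literature.

Our first theorem deals with the critical order, in both geometries.

\begin{Thm}\label{thm1}
Let $2\gamma=Q$. For every weight $W$ and every $N\geq1$,
\begin{equation}\label{partial}
\sum_{a=1}^N\frac1{\lambda_a(W)^2}\geq\sum_{a=1}^N\frac1{\lambda_a(1)^2}.
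\end{equation}
Inequality \eqref{crit} holds for every $s\geq2$, and also for those
$s\in(1,2)$ that satisfy
\begin{equation}\label{cond}
(s-1)(m+1)^{2s-2}>16.
\end{equation}
For these $s$, equality holds in \eqref{crit} if and only if $W$ is
standard.
\end{Thm}

In particular, \eqref{crit} is true in all dimensions at every integer
where the series converges. Any given $s>1$ satisfies \eqref{cond} once
the dimension is large.

The second theorem covers all subcritical orders. It includes the CR
Yamabe operator, and the Paneitz operator on $\Sp^d$ for $d\geq5$.

\begin{Thm}\label{thm2}
Let $0<2\gamma<Q$. There is $s_0=s_0(\Sp,\gamma)>r$ such that
\eqref{subcrit} holds for every real $s\geq s_0$ and every weight $W$.
Equality holds if and only if $W$ is standard.
\end{Thm}

The point is that $s_0$ does not depend on $W$. Near a standard weight
the Sobolev inequality leaves only a quadratic margin, whereas the
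higher eigenvalues can move to first order. We overcome this with the
following stability theorem for the whole spectrum. We normalize
$P_\gamma$ so that $\lambda_1(1)=1$.

\begin{Thm}\label{thm3}
Let $0<2\gamma<Q$. Let $F\in C^2[0,1]$ satisfy $F(0)=F'(0)=0$ and
$|F''(x)|\leq x^{2r+1}$. Then, for every weight $W$,
$$\Big|\sum_aF\big(\lambda_a(W)^{-1}\big)-\sum_aF\big(\lambda_a(1)^{-1}\big)\Big|
\leq C\big(1-\lambda_1(W)^{-1}\big),$$
where $C$ depends only on $\Sp$ and $\gamma$.
\end{Thm}

By duality, Theorem \ref{thm2} gives the best constant in a Sobolev
inequality for orthonormal functions, of the kind introduced by Lieb
\cite{Li2}. A prime on an exponent denotes its H\"older conjugate.

\begin{Cor}\label{cor}
Let $0<2\gamma<Q$ and $s\geq s_0$. If the real functions $u_a$ satisfy
$\langle u_a,P_\gamma u_b\rangle=\delta_{ab}$ and if $\nu_a\geq0$, then
$$\Big\|\sum_a\nu_au_a^2\Big\|_{r'}\leq\zeta_1(s)^{1/s}
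\Big(\sum_a\nu_a^{s'}\Big)^{1/s'}.$$
The constant is sharp. It is attained by the full system of
eigenfunctions of $P_\gamma$, with $\nu_a=\lambda_a(1)^{1-s}$.
\end{Cor}

We do not obtain the full range of exponents. The values $1<s<2$ that
violate \eqref{cond} are left open in \eqref{crit}, the values $s<s_0$ are
not covered by Theorem \ref{thm2}, and our $s_0$ is not explicit.

The proof of Theorem \ref{thm1} begins with Hersch's centering argument
and uses spherical harmonics as trial functions, in the tradition of
P\'olya and Schiffer \cite{PS}. Only the harmonics of degree one can be
given mean zero in this way, so each higher degree causes a loss. The
main observation is that the interaction of degree one with degree
$k-1$ more than repays the loss in degree $k$. To see this we sum a
quadratic form over the coordinate functions, a device used in
\cite{FL}.

Theorem \ref{thm3} is a conformal counterpart of a result of Bucur,
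Lamboley, Nahon and Prunier \cite{BLNP}, who bounded sums over clusters
of Dirichlet eigenvalues linearly by the Faber--Krahn deficit. As in
\cite{CFL}, we pass from the stability of a functional inequality to
that of the potential. The remaining difficulty is that $L^r$ is a
critical space, so a weight close to $1$ in $L^r$ may still concentrate.

\section{Preliminaries}\label{sec-prelim}

All functions are real valued. We write $\xi_1,\dots,\xi_{d+1}$ for real
orthonormal coordinates on $\Sp\subset\R^{d+1}$, and $J_g$ for the
Jacobian of an automorphism $g$. The facts about covariant operators
recalled here can be found in \cite{Be,Br} in the real case and in
\cite{BFM,FL} in the CR case.

\subsection{The critical operator}

Let $\Y_l$ consist of the restrictions to $\Sp$ of the homogeneous
polynomials of degree $l$ that are harmonic (real case) or pluriharmonic
(CR case). Let $h_l=\dim\Y_l$, and let $\Pi_l$ be the orthogonal
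projection of $L^2(\Sp)$ onto $\Y_l$. In both cases $\Y_1$ consists of
all linear functions. Each $\Y_l$ is invariant under a transitive group
of rotations, so an orthonormal basis of it satisfies
\begin{equation}\label{addition}
\sum_YY^2\equiv h_l.
\end{equation}

The operator $P_{Q/2}$ is defined on $\bigoplus_l\Y_l$. It vanishes on
constants and acts on $\Y_l$, $l\geq1$, as $1/\kappa_l$, where
$$\kappa_l=\frac{m!}{l(l+1)\cdots(l+m-1)}.$$
We will use that
\begin{equation}\label{kappa}
\kappa_1=1,\qquad\kappa_2=\frac1{m+1},\qquad
\frac{\kappa_{k-1}}{\kappa_k}=\frac{k+m-1}{k-1},\qquad d+1\leq2m.
\end{equation}
The quadratic form of $P_{Q/2}$ and its domain are invariant under
$u\mapsto u\circ g$. Hence $W$ and $J_g\,W\circ g$ have the same
eigenvalues. By Hersch's lemma \cite{He}, which also holds in the CR case
\cite{BFM,FL}, we can choose $g$ so that the new weight satisfies
\begin{equation}\label{center}
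\int\xi_jW=0,\qquad j=1,\dots,d+1.
\end{equation}

\subsection{The subcritical operators}

Let $2\gamma<Q$ and write $(z)_l=z(z+1)\cdots(z+l-1)$. On spherical
harmonics of degree $l$ (real case) or bidegree $(j,k)$ (CR case),
$P_\gamma$ acts as
$$\frac{(\frac Q2+\gamma)_l}{(\frac Q2-\gamma)_l},
\qquad\text{respectively}\qquad
\frac{(\frac Q4+\frac\gamma2)_j(\frac Q4+\frac\gamma2)_k}
{(\frac Q4-\frac\gamma2)_j(\frac Q4-\frac\gamma2)_k}.$$
Its first eigenvalue is $1$, and it is simple. The inverse
$K=K_\gamma$ has kernel $c\,\varrho(\xi,\eta)^{2\gamma-Q}$ with $c>0$. Here
$\varrho=|\xi-\eta|$ in the real case and, in complex coordinates,
$\varrho=|1-\xi\cdot\bar\eta|^{1/2}$ in the CR case. By fractional
integration \cite{FS},
\begin{equation}\label{HLS}
K:L^a\to L^b\text{ is bounded if }1<a<b<\infty\text{ and }
\tfrac1a-\tfrac1b\leq\tfrac1r.
\end{equation}

Let $\Hs$ be the Hilbert space with inner product
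$\langle u,v\rangle_*=\langle u,P_\gamma v\rangle$, and let $q=2r/(r-1)$.
The map $u\mapsto J_g^{1/q}u\circ g$ is unitary on $\Hs$. Therefore $W$
and $J_g^{1/r}W\circ g$ have the same eigenvalues.

The sharp Sobolev inequality \cite{Li,FL} states that
\begin{equation}\label{Sobolev}
\|u\|_q\leq\|u\|_*,
\end{equation}
with equality exactly for $u=tJ_g^{1/q}$, $t\in\R$. Its dual form is
$\|Kf\|_*\leq\|f\|_{q'}$. We also need its refinement of Bianchi--Egnell
type, proved in \cite{CFW} in the real case and in \cite{LZ} in the CR
case: there is $c=c(\Sp,\gamma)>0$ such that
\begin{equation}\label{BE}
\|u\|_*^2-\|u\|_q^2\geq c\inf_{t,g}\|u-tJ_g^{1/q}\|_*^2,\qquad u\in\Hs.
\end{equation}

\subsection{Sums of eigenvalues}

Let $B\geq0$ be compact with eigenvalues $x_1\geq x_2\geq\dots$, and let
$f_1,f_2,\dots$ be orthonormal. Ky Fan's principle and Jensen's
inequality give
\begin{equation}\label{Fan}
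\sum_{a\leq N}x_a^s\geq\sum_{a\leq N}\langle f_a,B^sf_a\rangle
\geq\sum_{a\leq N}\langle f_a,Bf_a\rangle^s,\qquad s\geq1.
\end{equation}
Summation by parts in the case $s=1$ shows that
\begin{equation}\label{Fan2}
\sum_aw_ax_a\geq\sum_aw_a\langle f_a,Bf_a\rangle
\qquad\text{if }w_1\geq w_2\geq\dots\geq0.
\end{equation}
From now on, $x_a=1/\lambda_a(W)$ and $y_a=1/\lambda_a(1)$.

\section{The critical order}\label{sec-critical}

Here we prove Theorem \ref{thm1}. Thus $r=1$, the weight $W$ is a
probability density, and we may assume \eqref{center}.

\subsection{The covariance operator}

Let $\dot\Hs$ be the form domain of $P_{Q/2}$ modulo constants, with
inner product $\langle u,P_{Q/2}v\rangle$. Define
$$T:\dot\Hs\to L^2(W),\qquad Tu=u-\int uW,\qquad B=T^*T.$$
Eigenfunctions with positive eigenvalue are orthogonal to the constants
in $L^2(W)$. So the eigenvalues of $B$ are the numbers $x_a$, and the
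min-max principle gives $x_a\leq\|W\|_\infty y_a$.

Choose an orthonormal basis of each $\Y_l$, $l\geq1$, and list the
vectors $e_Y=\sqrt{\kappa_l}\,Y$ by increasing degree. They form an
orthonormal basis of $\dot\Hs$, and
$$\langle e_Y,Be_Z\rangle=\sqrt{\kappa_l\kappa_k}\,\Cov(Y,Z),
\qquad Y\in\Y_l,\ Z\in\Y_k,$$
where the covariance is taken with respect to $W$. Put
$$\varepsilon_l=\|\Pi_lW\|_2^2,\qquad
E_l=\sum_{j=1}^{d+1}\|\Pi_l(\xi_jW)\|_2^2.$$
Then $\varepsilon_1=0$, and \eqref{addition} gives, summing over the
basis of $\Y_l$,
\begin{equation}\label{loss}
\sum_Y\Var(Y)=h_l-\varepsilon_l.
\end{equation}
Thus $\varepsilon_l$ is the loss mentioned in the introduction.

The number $E_l$ does not depend on the choice of real orthonormal
coordinates. We choose them so that
$$(d+1)\int\xi_i\xi_jW=t_j\delta_{ij}.$$
Then $0<t_j\leq d+1$ and $\sum_jt_j=d+1$.

\begin{Lem}\label{gain}
We have
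\begin{equation}\label{gain1}
\varepsilon_2\leq\sum_j(t_j-1)^2,\qquad
E_1\geq1+\tfrac12\kappa_2\varepsilon_2,
\end{equation}
and
\begin{equation}\label{gain2}
\kappa_{k-1}E_{k-1}\geq\tfrac12\kappa_k\varepsilon_k
\qquad\text{for all }k\geq3.
\end{equation}
\end{Lem}

\begin{proof}
Let $\tau=\sum_j(t_j-1)^2$. Every element of $\Y_2$ has the form
$\xi\cdot A\xi$ with $A$ symmetric and traceless. For such $A$,
$$\|\xi\cdot A\xi\|_2^2=\frac{2\Tr A^2}{(d+1)(d+3)},\qquad
\int(\xi\cdot A\xi)W=\frac1{d+1}\sum_jA_{jj}(t_j-1).$$
By the Schwarz inequality, $\varepsilon_2\leq\frac{d+3}{2(d+1)}\tau\leq\tau$.
Moreover,
\begin{equation}\label{level1}
\|\Pi_1(\xi_jW)\|_2^2=\frac{t_j^2}{d+1}.
\end{equation}
Hence $E_1=1+\frac\tau{d+1}\geq1+\frac{2\varepsilon_2}{d+3}$, and
\eqref{gain1} follows from \eqref{kappa}.

For \eqref{gain2}, extend $Y=\Pi_kW$ to a homogeneous polynomial of
degree $k$. Its partial derivatives belong to $\Y_{k-1}$ in both
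geometries. Splitting the gradient into radial and tangential parts, we
find
$$\sum_j\|\partial_jY\|_2^2=\big(k^2+k(k+d-1)\big)\varepsilon_k.$$
Euler's identity now gives
$$k\varepsilon_k=\sum_j\langle\xi_jW,\partial_jY\rangle
\leq E_{k-1}^{1/2}\big(k(2k+d-1)\varepsilon_k\big)^{1/2}.$$
Therefore, by \eqref{kappa},
\[
\kappa_{k-1}E_{k-1}\geq\frac k{k-1}\cdot\frac{k+m-1}{2k+d-1}\,
\kappa_k\varepsilon_k\geq\tfrac12\kappa_k\varepsilon_k.\qedhere
\]
\end{proof}

\subsection{The exponents $s\geq2$}

Let $D_l=\sum_Y\|Be_Y\|^2$, where $Y$ runs over the basis of $\Y_l$, and
let $\mathcal E=\sum_{k\geq2}\kappa_k\varepsilon_k$. In degree one we use
the basis $\sqrt{d+1}\,\xi_j$. By \eqref{center} and Lemma \ref{gain},
$$D_1=(d+1)\sum_{k\geq1}\kappa_kE_k\geq h_1+\frac{d+1}2\,\mathcal E.$$
For $l\geq2$ we keep only the diagonal entries of $B$. By \eqref{loss},
$$D_l\geq\kappa_l^2\sum_Y\Var(Y)^2
\geq\kappa_l^2\sum_Y\big(2\Var(Y)-1\big)=\kappa_l^2(h_l-2\varepsilon_l).$$
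Let $N_L=h_1+\dots+h_L$. Adding these bounds and using \eqref{Fan} with
$s=2$, we obtain for every $L\geq1$
\begin{equation}\label{shell}
\sum_{a\leq N_L}(x_a^2-y_a^2)\geq c_0\,\mathcal E,\qquad
c_0=\frac{d+1}2-\frac2{m+1}>0.
\end{equation}

The function $N\mapsto\sum_{a\leq N}x_a^2$ is concave, while
$N\mapsto\sum_{a\leq N}y_a^2$ is affine between consecutive terms of the
sequence $0,N_1,N_2,\dots$. So \eqref{shell} implies \eqref{partial}.

For $s\geq2$, convexity gives
$x_a^s-y_a^s\geq\frac s2y_a^{s-2}(x_a^2-y_a^2)$. The factors $y_a^{s-2}$
start at $1$, do not increase, and depend only on the degree. Summing by
parts and using \eqref{shell}, we conclude that
\begin{equation}\label{remainder}
\zeta_W(s)-\zeta_1(s)\geq\tfrac s2\,c_0\,\mathcal E.
\end{equation}

\subsection{The exponents $1<s<2$}

Assume \eqref{cond} and put $R=(m+1)^{s-1}=\kappa_2^{1-s}$. Then
$(s-1)R^2>16$, and in particular $R>4$. Define
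$$X=\sum_{a\leq d+1}(x_a-1),\qquad\beta(x)=x^s-1-s(x-1)\geq0.$$

We first estimate the top $d+1$ eigenvalues. The operator $TT^*$ on
$L^2(W)$ has the same nonzero eigenvalues as $B$. The functions
$f_j=\sqrt{(d+1)/t_j}\,\xi_j$ are orthonormal in $L^2(W)$ and have mean
zero. By \eqref{level1} and $t_j\leq d+1$,
$$\|T^*f_j\|^2=\sum_{k\geq1}\kappa_k\|\Pi_k(f_jW)\|_2^2
\geq t_j+\sum_{k\geq2}\kappa_k\|\Pi_k(\xi_jW)\|_2^2.$$
From \eqref{Fan} and \eqref{gain2} we get
\begin{equation}\label{top}
X\geq\frac12\sum_{k\geq3}\kappa_k\varepsilon_k,\qquad
\sum_{a\leq d+1}x_a^s\geq\sum_jt_j^s.
\end{equation}
The second inequality says that
$\sum_{a\leq d+1}\beta(x_a)\geq\sum_j\beta(t_j)-sX$. Its left side is
nonnegative, so we may divide the right side by $4$. This gives
\begin{equation}\label{top2}
\sum_{a\leq d+1}(x_a^s-1)=sX+\sum_{a\leq d+1}\beta(x_a)
\geq\frac{3s}4X+\frac14\sum_j\beta(t_j).
\end{equation}

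For the other eigenvalues, let $w_a=s\min(y_a,\kappa_2)^{s-1}$. By
convexity, and then by \eqref{Fan2} and \eqref{loss},
$$\sum_{a>d+1}(x_a^s-y_a^s)\geq\sum_{a\geq1}w_a(x_a-y_a)-\frac sRX
\geq-s\sum_{k\geq2}\kappa_k^s\varepsilon_k-\frac sRX.$$

On $(0,d+1]$ we have
$$\beta''\geq s(s-1)(d+1)^{s-2}\geq\tfrac12s(s-1)(m+1)^{s-2}.$$
By \eqref{gain1}, the last term in \eqref{top2} is therefore at least
$\frac{s(s-1)}{16}R^2\kappa_2^s\varepsilon_2$. We add the two estimates,
and use \eqref{top} together with $\kappa_k^{s-1}\leq1/R$ for $k\geq2$.
The result is
\begin{equation}\label{remainder2}
\frac{\zeta_W(s)-\zeta_1(s)}s\geq
\Big(\frac{(s-1)R^2}{16}-1\Big)\kappa_2^s\varepsilon_2
+\Big(\frac38-\frac3{2R}\Big)\sum_{k\geq3}\kappa_k\varepsilon_k.
\end{equation}
Both coefficients are positive, which proves \eqref{crit}.

\subsection{The case of equality}

Standard weights give equality by invariance. Conversely, suppose that
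equality holds. By \eqref{remainder} or \eqref{remainder2},
$\varepsilon_l=0$ for all $l\geq1$. In the real case this already means
that $W=1$.

In the CR case we use \eqref{loss} and Jensen's inequality:
$$\zeta_W(s)=\sum_Y\langle e_Y,B^se_Y\rangle
\geq\sum_Y\langle e_Y,Be_Y\rangle^s\geq\sum_{l\geq1}h_l\kappa_l^s=\zeta_1(s).$$
As $x^s$ is strictly convex, equality forces $Be_Y=\kappa_le_Y$ for each
basis element $Y\in\Y_l$. Together with $\varepsilon_l=0$, this gives
$\int YZW=\int YZ$ for all pluriharmonic polynomials $Y$ and $Z$. Such
products span all real polynomials, so $W=1$. The proof of Theorem
\ref{thm1} is complete.

\section{The subcritical orders}\label{sec-sub}

Now let $r>1$. Constants denoted by $C$ and $c$ are positive and depend
only on $\Sp$ and $\gamma$. For a smooth function $V$, define
$B_Vu=K(Vu)$ on $\Hs$. Then $\langle u,B_Vv\rangle_*=\int Vuv$, so
\eqref{Sobolev} gives
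\begin{equation}\label{norm}
\|B_V\|\leq\|V\|_r.
\end{equation}
The eigenvalues of $B_W$ are the $x_a$, and those of $B_1=K$ are the
$y_a$. They all lie in $(0,1]$. We write
$$\delta=1-x_1.$$

\subsection{Uniform estimates}

\begin{Lem}\label{schatten}
Every weight satisfies $\sum_ax_a^{r+1}\leq C$.
\end{Lem}

\begin{proof}
The $x_a$ are also the eigenvalues of $W^{1/2}KW^{1/2}$ on $L^2$. Let
$\theta=(r+1)/2$. Then $\theta>1$ and $\theta\gamma=Q/4+\gamma/2<Q/2$.
Stirling's formula gives $K^\theta\leq CK_{\theta\gamma}$. By the
Araki--Lieb--Thirring inequality \cite{Ar},
$$\Tr(W^{1/2}KW^{1/2})^{2\theta}
\leq\Tr(W^{\theta/2}K^\theta W^{\theta/2})^2
\leq C\Tr(W^{\theta/2}K_{\theta\gamma}W^{\theta/2})^2.$$
The square of the kernel of $K_{\theta\gamma}$ is a multiple of the kernel
of $K$. So the last trace is a multiple of
$\langle W^\theta,KW^\theta\rangle$. Since $\theta q'=r$, this quantity is
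at most $\|W^\theta\|_{q'}^2=1$.
\end{proof}

\begin{Lem}\label{close}
After transforming $W$ by a suitable automorphism, $V=W-1$ satisfies
\begin{equation}\label{closeeq}
\Big|\int V\Big|+\|V\|_{\min(r,2)}^2+\|V\|_r^{\max(r,2)}\leq C\delta.
\end{equation}
\end{Lem}

\begin{proof}
Let $u$ be a first eigenfunction with $\|u\|_*=1$. Then
$1-\delta=\int Wu^2\leq\|u\|_q^2$. We apply \eqref{BE}, or the equality
case of \eqref{Sobolev} if $\delta=0$. After transforming $u$ and $W$, we
can write $u=t+v$, where $t$ is a constant, $v$ is orthogonal to the
constants, and $\|v\|_*^2\leq C\delta$. In particular $|t|\leq1$.

Put $\epsilon=-\int V$, which lies in $[0,1]$. By \eqref{volume},
$$r\epsilon=\int\big((1+V)^r-1-rV\big).$$
The integrand is at least $c(V^2+|V|^r)$ if $r\geq2$, and at least
$c\min(V^2,|V|^r)$ if $r<2$. In the second case, we treat
$\{|V|\leq1\}$ and $\{|V|>1\}$ separately and find
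$\|V\|_r^2\leq C(\epsilon+\epsilon^{2/r})\leq C\epsilon$. In both cases the
left side of \eqref{closeeq} is at most $C\epsilon$.

Since $q'\leq\min(r,2)$, we have
$|\int Vv|\leq C\epsilon^{1/2}\|v\|_*$. Therefore
$$1-\delta=t^2(1-\epsilon)+2t\int Vv+\int Wv^2
\leq1-\epsilon+C(\epsilon\delta)^{1/2}+C\delta.$$
It follows that $\epsilon\leq C\delta$.
\end{proof}

We assume \eqref{closeeq} from now on. When $r>2$, it does not bound
$\|B_V\|^2$ by $C\delta$. The next lemma is the substitute, and its proof
uses the absorption argument of Brezis and Kato \cite{BK}.

\begin{Lem}\label{eigen}
Let $u$ be an eigenfunction of $B_W$ or of $K$, with eigenvalue $x$ and
$\|u\|_*=1$. Then $x^r\|B_Vu\|_*^2\leq C\delta$.
\end{Lem}

\begin{proof}
For $r\leq2$ this follows from \eqref{norm} and \eqref{closeeq}. Let
$r>2$ and $\eta=\|V\|_r\leq2$. Since $\frac1q-\frac1{2r}=\frac12-\frac1r$, we
can choose exponents
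$$q=b_0<b_1<\dots<b_M=2r,\qquad
\frac1{b_{i-1}}-\frac1{b_i}\leq\frac1r,\qquad M<\frac r2.$$
By H\"older's inequality and \eqref{HLS}, there is a constant $C_1$ with
$\|K(Vf)\|_{b_i}\leq C_1\eta\|f\|_{b_i}$ for all $i$.

If $x<2C_1\eta$, then \eqref{norm} and \eqref{closeeq} give
$x^r\|B_Vu\|_*^2\leq C\eta^{r+2}\leq C\delta$.

Suppose that $x\geq2C_1\eta$. We have either $xu=Ku+K(Vu)$ or $xu=Ku$. As
$V$ is bounded, \eqref{HLS} shows that $u\in L^{b_i}$ for all $i$. In both
cases,
$$x\|u\|_{b_i}\leq C\|u\|_{b_{i-1}}+\tfrac x2\|u\|_{b_i},\qquad1\leq i\leq M.$$
Hence $\|u\|_{2r}\leq Cx^{-M}$. Since $\frac1{q'}=\frac12+\frac1{2r}$,
\[
\|B_Vu\|_*^2\leq\|Vu\|_{q'}^2\leq\|V\|_2^2\|u\|_{2r}^2
\leq C\delta x^{-2M}\leq C\delta x^{-r}.\qedhere
\]
\end{proof}

\subsection{Stability of the spectrum}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $(u_a)$ and $(e_b)$ be orthonormal bases of $\Hs$ with
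$B_Wu_a=x_au_a$ and $Ke_b=y_be_b$. The matrix
$\pi_{ab}=\langle u_a,e_b\rangle_*^2$ is doubly stochastic. By Taylor's
formula,
$$\sum_aF(x_a)-\sum_bF(y_b)
=\sum_{a,b}\pi_{ab}F'(y_b)(x_a-y_b)+\mathcal R,$$
where
$$|\mathcal R|\leq\sum_{a,b}\pi_{ab}\big(x_a^{2r+1}+y_b^{2r+1}\big)(x_a-y_b)^2.$$
All these sums converge absolutely by Lemma \ref{schatten}.

Since $B_W-K=B_V$, the linear term equals $\sum_bF'(y_b)\int Ve_b^2$. The
sum of the $e_b^2$ over an eigenspace of $K$ is constant by rotation
invariance, and $\int e_b^2=y_b$. So the linear term is
$\big(\sum_by_bF'(y_b)\big)\int V$. By \eqref{closeeq}, its absolute value
is at most $C\delta$.

For the remainder, note that
$$\sum_b\pi_{ab}(x_a-y_b)^2=\|B_Vu_a\|_*^2,\qquad
\sum_a\pi_{ab}(x_a-y_b)^2=\|B_Ve_b\|_*^2.$$
Lemmas \ref{eigen} and \ref{schatten} now give
\[
|\mathcal R|\leq C\delta\Big(\sum_ax_a^{r+1}+\sum_by_b^{r+1}\Big)
\leq C\delta.\qedhere
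\]
\end{proof}

\subsection{The sharp inequalities}

\begin{proof}[Proof of Theorem \ref{thm2}]
We claim that
\begin{equation}\label{tail}
\Big|\sum_{a\geq2}(x_a^s-y_a^s)\Big|\leq Ce^{-cs}\delta
\qquad\text{for all }s\geq2r+3.
\end{equation}
Fix numbers $y_2<\mu_1<\mu_2<1$, and a smooth function $\chi$ that equals
$1$ on $[0,\mu_1]$ and $0$ on $[\mu_2,1]$. By \eqref{norm},
$x_2\leq y_2+\|V\|_r$. So, by \eqref{closeeq}, there is
$\delta_0\in(0,1)$, independent of $W$, such that $\delta\leq\delta_0$
implies $x_2\leq\mu_1$ and $x_1\geq\mu_2$.

Suppose that $\delta\leq\delta_0$, and let $F(x)=\chi(x)x^s$. The sum in
\eqref{tail} equals $\sum_aF(x_a)-\sum_aF(y_a)$, and
$$|F''(x)|\leq Cs^2\mu_2^{s-2r-3}x^{2r+1}.$$
Thus \eqref{tail} follows from Theorem \ref{thm3}.

If $\delta>\delta_0$, then Lemma \ref{schatten} bounds the left side of
\eqref{tail} by $C\max(1-\delta_0,y_2)^{s-r-1}$. This gives \eqref{tail}
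again, because $\delta$ is bounded from below.

Choose $s_0\geq2r+3$ with $Ce^{-cs_0}\leq\frac12$. Since
$1-x_1^s\geq\delta$, we obtain
$$\zeta_1(s)-\zeta_W(s)\geq\tfrac12\delta,\qquad s\geq s_0.$$
If equality holds in \eqref{subcrit}, then $\delta=0$, and $W$ is standard
by Lemma \ref{close}. The converse follows from invariance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For every weight $W$, H\"older's inequality, \eqref{Fan} and Theorem
\ref{thm2} give
$$\int W\sum_a\nu_au_a^2=\sum_a\nu_a\langle u_a,B_Wu_a\rangle_*
\leq\zeta_1(s)^{1/s}\Big(\sum_a\nu_a^{s'}\Big)^{1/s'}.$$
Taking the supremum over $W$ proves the inequality. If $u_a=e_a$ and
$\nu_a=y_a^{s-1}$, then $\sum_a\nu_au_a^2$ is the constant $\zeta_1(s)$, and
the two sides agree.
\end{proof}

\section{Further questions}

It is natural to ask whether \eqref{partial} holds with first powers in
place of squares. This would give \eqref{crit} for all $s>1$. Our
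argument draws its whole gain from the first $d+1$ eigenvalues. In a
fixed dimension that gain disappears as $s\to1$, so the higher
eigenvalues would have to contribute as well.

For subcritical orders, the first case to understand is $s=3$ for the CR
Yamabe operator on $\Sp^3$. There \eqref{subcrit} is a trilinear
Hardy--Littlewood--Sobolev inequality with kernel
$\big(\varrho(\xi,\eta)\varrho(\eta,\omega)\varrho(\omega,\xi)\big)^{-2}$. We do
not know whether constants are extremal for it.

\end{document}
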